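# The Picard group of the stack of principal bundles on an arbitrary family of smooth curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Picard group of the stack of $G$-bundles of any degree on a family $C\to S$ of smooth curves of positive genus. Here $S$ is any locally Noetherian algebraic stack and $G$ is any reductive group scheme over $S$. For the universal curve over $\mathcal M_{g,n}$, this extends the main theorem of Fringuelli–Viviani to $\operatorname{Spec}\mathbb Z$ when $g\ge2$ and corrects it when $g=1$.

## 1. Introduction

Throughout, $S$ is a connected locally Noetherian algebraic stack. The morphism $C\to S$ is smooth, proper and representable, and its geometric fibres are connected curves of genus $g\ge1$. Put $P=\operatorname{Pic}_{C/S}$ and $J=P^0$, written additively, and let $\omega\in P(S)$ be the canonical class. Products are over $S$, and sheaves are fppf sheaves on locally Noetherian $S$-schemes.

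For a reductive group $G$ with derived group $G'$, let $\mathrm{Bun}_G^\delta$ be the stack of $G$-bundles of degree $\delta\in\pi_1(G)$ on $C/S$. Write $\operatorname{RPic}(X)=\operatorname{Pic}(X)/\operatorname{Pic}(S)$.

### 1.1. Previous results

- Faltings [Fa] computed $\operatorname{Pic}(\mathrm{Bun}_G)$ for $G$ split, simply connected and almost simple, when $C/S$ has a section.
- Biswas–Hoffmann [BH] treated all reductive groups for a single curve over an algebraically closed field $k$.
- Fringuelli–Viviani treated the universal curve over $\mathcal M_{g,n,k}$ in [FV1, Theorem C] and [FV2, Theorem A].
- Larson [La] treated $\mathbb G_m$ over the hyperelliptic locus.

The most general result I know is [FV3, Theorems A and B]. There $S$ is a regular integral quotient stack over $k$, and $G$ is constant. The following hypotheses appear:

(i) the geometric generic Jacobian has endomorphism ring $\mathbb Z$;

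(ii) $\operatorname{Pic}(C)\to P(S)$ is surjective;

(iii) $J(S)$ is torsion-free.

The Picard group is computed for tori under (i) and (ii). A general $G$ is reduced to $G/G'$ if $G'$ is simply connected, or if (i)–(iii) all hold.

We remove all these hypotheses, together with regularity, the ground field and the assumption that $G$ is constant.

### 1.2. The main theorem

We recall some standard facts on correspondences. Let $x:C\to P$ be the Abel map. A morphism $f:C\to P$ has a *linear part* $\operatorname{lin}f\in\operatorname{End}(J)$, characterised by $f(y)-f(z)=(\operatorname{lin}f)(y-z)$. It vanishes exactly when $f$ is a constant, that is, an element of $P(S)$.

A line bundle $N$ on $C\times C$ gives an endomorphism $\beta_N=\operatorname{lin}(z\mapsto[N|_{C\times z}])$. Locally on $S$, every endomorphism $\beta$ arises this way, and $N$ is unique up to external tensor products. Exchanging the factors induces the Rosati involution $\dagger$. Hence
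$$\kappa(\beta_N)(y)=[N|_\Delta]-[N|_{C\times y}]-[N|_{y\times C}]$$
defines a homomorphism $\kappa:\operatorname{End}(J)\to\operatorname{Mor}(C,P)$. Taking $N=\mathcal O(\Delta)$ gives
$$\kappa(1)=-\omega-2x. \tag{1}$$

Let $G$ be a reductive group scheme over $S$. Let $\Lambda$ be the cocharacter sheaf of its universal Cartan torus, and put $\pi_1(G)=\Lambda/(\text{coroots})$. We call $G$ *split* if it comes from a split group over $\mathbb Z$; then $\Lambda$ is an ordinary lattice.

Fix $\delta\in\pi_1(G)(S)$ and a lift $d\in\Lambda(S)$. If $G$ is not split, take $d$ dominant. This is always possible, because $\delta$ has a unique dominant minuscule lift.

**Definition.** A *theta datum* is a pair of maps of sheaves
$$b:\Lambda\times\Lambda\to\underline{\operatorname{End}}(J),\qquad \theta:\Lambda\to\underline{\operatorname{Mor}}(C,P).$$
The map $b$ must be hermitian, meaning biadditive with $b(\mu,\lambda)=b(\lambda,\mu)^\dagger$. For all local sections we also require:

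- **(T1)** $\theta_{\lambda+\mu}=\theta_\lambda+\theta_\mu+\kappa(b(\lambda,\mu))$.
- **(T2)** $\operatorname{lin}\theta_\lambda=b(\lambda,d-\lambda)$.
- **(T3)** For each root $\alpha$ there is an integer $n_\alpha$ with
$$b(\alpha^\vee,\mu)=n_\alpha\alpha(\mu),\qquad\theta_{\alpha^\vee}=n_\alpha\big((\alpha(d)-2)x-\omega\big).$$

Theta data form a sheaf of groups $\Theta_G^d$. By (T2), $\theta_d\in P(S)$. The *weight* of a datum is
$$w(\lambda)=\tfrac12(\deg\theta_\lambda-\deg\theta_{-\lambda}).$$
We will see that $w\in\Lambda^*(S)$.

Let $\operatorname{ob}:P(S)\to H^2(S,\mathbb G_m)$ be the obstruction to representing a class by a line bundle on $C$. Let $\mathrm{Fl}\to S$ parametrise the Borel subgroups of $G$. A weight $w$ defines a class $\ell_w\in\operatorname{Pic}_{\mathrm{Fl}/S}(S)$, given locally by $G\times^Bw$. Write $t_G(w)\in H^2(S,\mathbb G_m)$ for the obstruction of $\ell_w$. This is the Tits class, and it vanishes if $G$ is split.

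**Theorem 1.** *There is an isomorphism $\operatorname{Pic}_{\mathrm{Bun}_G^\delta/S}\cong\Theta_G^d$, and the sequence*
$$0\to\operatorname{Pic}(S)\to\operatorname{Pic}(\mathrm{Bun}_G^\delta)\to\Theta_G^d(S)\xrightarrow{\ \operatorname{ob}(\theta_d)+t_G(w)\ }H^2(S,\mathbb G_m)$$
*is exact. The centre of $G$ acts on a line bundle through its weight $w$.*

In particular, the Picard group of the rigidification by the centre is the subgroup on which $w$ lies in the root lattice.

### 1.3. Explicit forms

In this subsection $G$ is split. Let $\mathsf F_G$ be the lattice of Weyl-invariant symmetric forms $\Lambda\times\Lambda\to\mathbb Z$ that are even on the coroot lattice. Adjoin to $P(S)$ a formal half of the canonical class:
$$\widehat P=\big(P(S)\oplus\mathbb Zh\big)\big/(2h-\omega).$$
The quotient map $\widehat P\to\widehat P/P(S)=\mathbb Z/2$ is the *parity*. Extend $\deg$ and $\operatorname{ob}$ to $\widehat P$ by $\deg h=g-1$ and $\operatorname{ob}h=0$.

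**Theorem 2.** *The classes in $\operatorname{RPic}(\mathrm{Bun}_G^\delta)$ whose form $b$ is $\mathbb Z$-valued form a group isomorphic to*
$$\big\{(b,m)\in\mathsf F_G\times\operatorname{Hom}(\pi_1(G),\widehat P):\ m(\lambda)\text{ has parity }b(\lambda,\lambda),\ \ \operatorname{ob}m(\delta)=0\big\}.$$
*The weight of $(b,m)$ is $b(d,-)+\deg m$. If $G$ is semisimple, or if $\operatorname{End}_S(J)=\mathbb Z$, this group is all of $\operatorname{RPic}(\mathrm{Bun}_G^\delta)$.*

Let $\Lambda'\subset\Lambda$ be the cocharacter lattice of $G'$, and let $\mathsf L$ be the lattice of restrictions to $\Lambda'$ of forms in $\mathsf F_G$. We call $b|_{\Lambda'}$ the *level* of a line bundle. Let $\mathsf N$ be the group of pairs $(b',m')\in\mathsf L\times\operatorname{Hom}(\pi_1(G'),\widehat P)$ such that $m'(\lambda)$ has parity $b'(\lambda,\lambda)$. Put $A=G/G'$, and let $\bar\delta\in\pi_1(A)$ be the image of $\delta$.

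**Theorem 3.** *There is an exact sequence*
$$0\to\operatorname{Pic}(\mathrm{Bun}_A^{\bar\delta})\to\operatorname{Pic}(\mathrm{Bun}_G^\delta)\to\mathsf N .$$
*The last map is onto if (ii) holds, or if $\delta=0$, or if $G'$ is simply connected. In these cases:*

1. *Every even form in $\mathsf L$ is a level.*
2. *Let $b'\in\mathsf L$ be odd, and let $\nu$ be the least order of a class $\lambda\in\pi_1(G')$ with $b'(\lambda,\lambda)$ odd. Then $b'$ is a level if and only if $\frac\nu2\,\omega\in\nu P(S)$.*

For $\nu=2$, the last condition asks for a theta characteristic in $P(S)$.

**Theorem 4.** *Let $S_0$ be an integral Noetherian scheme, for example $\operatorname{Spec}\mathbb Z$. Let $C$ be the universal curve over $S=\mathcal M_{g,n}\times_{\mathbb Z}S_0$, and put $\mathsf X=\operatorname{Hom}(\pi_1(G),\mathbb Z)$. Then*
$$\operatorname{RPic}(\mathrm{Bun}_G^\delta)\cong\begin{cases}\{(b,\chi)\in\mathsf F_G\times\mathsf X:\ \chi(\lambda)\equiv b(\lambda,\lambda)\bmod2\}\oplus\mathsf X^n,&g\ge2,\\ \mathsf F_G\oplus\mathsf X^n,&g=1.\end{cases}$$

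The form $b$ is the invariant $\gamma_G^\delta$ of [FV2]. For $g\ge2$ over $k$, Theorem 4 agrees with [FV2, Theorem A].

For $g=1$, that theorem and [FV1, Theorem C(2)] assert that only even levels occur. This is false whenever $\mathsf L$ contains an odd form, as it does for $\mathrm{PGL}_2$. Section 8 gives a direct counterexample. More generally, Theorem 3 shows that [FV3, Theorem B], in the case (i)–(iii), needs the extra hypothesis $\omega\notin2P(S)$ for such groups. I quote the arXiv versions of these three papers.

### 1.4. Sources of the ideas

Our theta data are modelled on those of Beilinson–Drinfeld [BD, §3.10], which classify factorization line bundles; see [TZ] and [Zh] for reductive groups. The link between odd levels and theta characteristics appears in [LS], [BLS] and [Zh]. Descending along a central extension, and testing descent on a maximal torus, follows [BLS] and [BH]. The proof of Theorem 1 uses Faltings' theorem, but not the Picard group computations of [BH] or [FV1–3].

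## 2. Preliminaries

Call $f:X\to Y$ *Stein* if it is smooth and surjective, and $f_*\mathcal O_X=\mathcal O_Y$ after every locally Noetherian base change. This condition is local on $Y$.

If $f$ is Stein and $\ell\in\operatorname{Pic}_{X/Y}(Y)$, the line bundles representing $\ell$ form a $\mathbb G_m$-gerbe over $Y$. Its class $\operatorname{ob}_X(\ell)$ is additive in $\ell$.

**Lemma 5.** *Let $X\to Y$ be Stein.*

(a) *The sequence $0\to\operatorname{Pic}Y\to\operatorname{Pic}X\to\operatorname{Pic}_{X/Y}(Y)\xrightarrow{\operatorname{ob}_X}H^2(Y,\mathbb G_m)$ is exact.*

(b) *If $u:X'\to X$ is a morphism of Stein $Y$-stacks, then $\operatorname{ob}_X=\operatorname{ob}_{X'}\circ u^*$ and*
$$\operatorname{Pic}X=\operatorname{Pic}_{X/Y}(Y)\times_{\operatorname{Pic}_{X'/Y}(Y)}\operatorname{Pic}X'.$$
*In particular, $\operatorname{ob}_X=0$ if $X\to Y$ has a section.*

(c) *A line bundle on $X$ descends to $Y$ if its two pullbacks to $X\times_YX$ are isomorphic.*

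*Proof.* The gerbe of $\ell=0$ is $B\mathbb G_m$, which gives (a). Pullback by $u$ is a morphism of $\mathbb G_m$-gerbes, hence an equivalence, which gives (b). In (c), the class of the line bundle in $\operatorname{Pic}_{X/Y}$ vanishes on the cover $X\to Y$, so (a) applies. ∎

We use two standard facts for split $G$ [DS, Ho].

- $\mathrm{Bun}_G^\delta\to S$ is smooth with geometrically connected fibres.
- For a Borel subgroup $B$, the smooth locus of $\mathrm{Bun}_B\to\mathrm{Bun}_G$ maps onto $\mathrm{Bun}_G$.

Also, a smooth surjection of groups induces a smooth morphism of stacks of bundles, because coherent $H^2$ vanishes on curves.

**Lemma 6.** *$\mathrm{Bun}_G^\delta\to S$ is Stein.*

*Proof.* We may assume that $S$ is a Noetherian scheme and that $G\supset B\supset T$ is split. The claim holds for $T$, since $\mathrm{Bun}_T^e$ is a gerbe over a torsor under an abelian scheme.

Conjugation by a regular dominant cocharacter extends to a morphism $\mathbb A^1\times\mathrm{Bun}_B^e\to\mathrm{Bun}_B^e$. Over $\mathbb G_m$ it is isomorphic to the projection, and over $0$ it factors through $\mathrm{Bun}_T^e$. Since $\mathbb G_m$ is schematically dense in $\mathbb A^1$, every function on $\mathrm{Bun}_B^e$ comes from $\mathrm{Bun}_T^e$, and hence from $S$.

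Let $f$ be a function on $\mathrm{Bun}_G^\delta$. By the second fact above, there is an open cover $\{X_e\}$ with $f|_{X_e}=c_e\in\mathcal O(S)$. Let $S_e$ be the open image of $X_e$ in $S$. The geometric fibres are irreducible, so $X_e\cap X_{e'}\to S_e\cap S_{e'}$ is smooth and surjective. Thus the $c_e|_{S_e}$ glue to a function on $S$ that pulls back to $f$. ∎

Until §6.2 all groups are split. Put
$$\Pi_G^d=\{(b,\theta,M):\ (b,\theta)\in\Theta_G^d(S),\ M\in\operatorname{Pic}(C),\ [M]=\theta_d\}.$$
If $T$ is a maximal torus of $G$, then $\Pi_G^d$ is the subgroup of $\Pi_T^d$ cut out by (T3). We will prove that $\operatorname{Pic}(\mathrm{Bun}_G^\delta)\cong\Pi_G^d$.

## 3. Tori

For a $T$-bundle $E$ and a character $\chi$, let $E_\chi$ be the associated line bundle. For $\lambda\in\Lambda$ and a point $y$ of $C$, define $E(\lambda y)$ by $E(\lambda y)_\chi=E_\chi(\chi(\lambda)y)$. Points are always scheme-valued.

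Let $\mathcal L$ be a line bundle on $\mathrm{Bun}_T^d$. Define
$$\phi_\lambda:\mathrm{Bun}_T^{d-\lambda}\to P,\qquad\phi_\lambda(E)=\big[\,y\mapsto\mathcal L_{E(\lambda y)}\,\big].$$
This morphism factors through the sheaf of isomorphism classes of bundles, which is a torsor under $\Lambda\otimes J$. By rigidity of abelian schemes,
$$\phi_\lambda(E+\mu\otimes j)=\phi_\lambda(E)+b(\lambda,\mu)j\qquad(j\in J)$$
for unique endomorphisms $b(\lambda,\mu)$, additive in $\mu$. Put
$$\theta_\lambda(z)=\phi_\lambda\big(\mathcal O((d-\lambda)z)\big),$$
and let $M$ be the pullback of $\mathcal L$ along $y\mapsto\mathcal O(dy)$. Then (T2) holds and $[M]=\theta_d$.

Fix a point $s$ of $C$ and let $E=\mathcal O((d-\lambda-\mu)s)$. Consider the line bundle $N_{(y,z)}=\mathcal L_{E(\lambda y+\mu z)}$ on $C\times C$. It satisfies
$$[N|_{C\times z}]=\phi_\lambda(E(\mu z)),\qquad[N|_{y\times C}]=\phi_\mu(E(\lambda y)),\qquad[N|_\Delta]=\phi_{\lambda+\mu}(E).$$
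The first two formulas give $\beta_N=b(\lambda,\mu)$ and $\beta_N^\dagger=b(\mu,\lambda)$, so $b$ is hermitian. At $y=z=s$, the three classes are $\theta_\lambda(s)$, $\theta_\mu(s)$ and $\theta_{\lambda+\mu}(s)$. This proves (T1).

The construction is additive in $\mathcal L$, commutes with base change, and is functorial in $T$. Translating $\mathcal L$ by a fixed $T$-bundle does not change $b$.

**Proposition 7.** *This construction gives isomorphisms $\operatorname{Pic}_{\mathrm{Bun}_T^d/S}\cong\Theta_T^d$ and $\operatorname{Pic}(\mathrm{Bun}_T^d)\cong\Pi_T^d$. The torus $T$ acts on $\mathcal L$ through $w$.*

*Proof.* The second isomorphism follows from the first by Lemma 5(b), applied to $C\to\mathrm{Bun}_T^d$.

The first is a local statement. So assume that $S$ is a scheme and that $C$ has a section $o$, and choose a basis $e_1,\dots,e_r$ of $\Lambda$. The map $E\mapsto([E(-do)],E|_o)$ identifies $\mathrm{Bun}_T^d$ with $J^r\times BT$. Hence
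$$\operatorname{Pic}_{\mathrm{Bun}_T^d/S}=\operatorname{Pic}_{J^r/S}\oplus\Lambda^*.$$
A character $\chi$ corresponds to the line bundle $E\mapsto E_\chi|_o$, which has
$$b=0,\qquad\theta_\lambda=\chi(\lambda)\,o. \tag{2}$$

Define $i_\lambda:C\to J^r$ by $i_\lambda(y)=\lambda\otimes(y-o)$. By autoduality, $(i_{e_k}^*)_k:(J^r)^\vee\to J^r$ is an isomorphism. Let $L$ be a line bundle on $J^r$, with associated homomorphism $\varphi_L:J^r\to(J^r)^\vee$. The definitions give
$$\theta_\lambda(o)=[i_\lambda^*L],\qquad b(\lambda,\mu)j=i_\lambda^*\varphi_L(\mu\otimes j).$$
Thus $(b(e_k,e_l))$ is the matrix of $\varphi_L$.

A homomorphism $J^r\to(J^r)^\vee$ is a birigidified line bundle on $J^r\times J^r$. Exchanging the factors replaces its matrix by the $\dagger$-transpose. So hermitian forms correspond to symmetric homomorphisms.

For an abelian scheme, $L\mapsto\varphi_L$ is an epimorphism of sheaves onto the symmetric homomorphisms, and its kernel is the dual abelian scheme [DP, §1]. Therefore $\mathcal L\mapsto b$ is an epimorphism onto the sheaf of hermitian forms, with kernel $(J^r)^\vee\oplus\Lambda^*$.

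The theta data with $b=0$ are exactly the homomorphisms $\Lambda\to P=J\oplus\mathbb Zo$. By autoduality and (2), the kernel maps isomorphically onto these. This proves the first isomorphism.

The formula for the weight holds for $E_\chi|_o$ by (2). On $L$, the torus acts trivially. Moreover $\deg i_{-\lambda}^*L=\deg i_\lambda^*L$, because $[-1]^*L$ is algebraically equivalent to $L$ on geometric fibres. So the formula holds for $L$ too. ∎

## 4. The root relation

Let $\mathcal L$ be a line bundle on $\mathrm{Bun}_G^\delta$. Restricting it to $\mathrm{Bun}_T^d$ gives a triple $(b,\theta,M)\in\Pi_T^d$.

**Proposition 8.** *This triple lies in $\Pi_G^d$, and $b$ does not depend on the lift $d$.*

*Proof.* Fix a root $\alpha$, with root homomorphism $\rho_\alpha:\mathrm{SL}_2\to G$. Put $D_t=\operatorname{diag}(\alpha(t),1)$ and
$$G_\alpha=\{(a,t)\in\mathrm{GL}_2\times T:\det a=\alpha(t)\}.$$
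Since $t\rho_\alpha(a)t^{-1}=\rho_\alpha(D_taD_t^{-1})$ for $a\in\mathrm{SL}_2$, the formula $(a,t)\mapsto\rho_\alpha(aD_t^{-1})\,t$ defines a homomorphism $G_\alpha\to G$.

So a $T$-bundle $E$, together with a rank two bundle $V$ and an isomorphism $\det V\cong E_\alpha$, gives a $G$-bundle. For $V=E_\alpha\oplus\mathcal O$, this $G$-bundle is induced from $E$. For $V=E_\alpha(y)\oplus\mathcal O(-y)$, it is induced from $E(\alpha^\vee y)$.

Work over the connected stack $C\times\mathrm{Bun}_T^{d-\alpha^\vee}$, with universal point $(y,E)$. Put $V^+=E_\alpha(y)\oplus\mathcal O$. Let $\mathbb P$ be the $\mathbb P^1$-bundle of rank one quotients of
$$V^+|_y=(E_\alpha\otimes\omega^{-1})|_y\oplus\mathcal O.$$
The kernel $V$ of $V^+\to y_*\mathcal O_{\mathbb P}(1)$ has determinant $(\det V^+)(-y)=E_\alpha$. We obtain a morphism $\mathbb P\to\mathrm{Bun}_G^\delta$.

The pullback of $\mathcal L$ to $\mathbb P$ has the form $\mathcal O_{\mathbb P}(-n_\alpha)\otimes K$, where $n_\alpha\in\mathbb Z$ and $K$ comes from the base. The two summands of $V^+|_y$ give two sections of $\mathbb P$, on which $V$ takes the two values above. Restricting to these sections and eliminating $K$ gives
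$$\mathcal L_{E(\alpha^\vee y)}\cong\mathcal L_E\otimes\big((E_\alpha\otimes\omega^{-1})|_y\big)^{n_\alpha}. \tag{3}$$
Hence $\phi_{\alpha^\vee}(E)=n_\alpha([E_\alpha]-\omega)$, which gives (T3).

Locally on $S$, set $y$ equal to a section $o$ in (3). By (2) and translation invariance, the lifts $d$ and $d-\alpha^\vee$ give the same form $b$. ∎

We have thus defined a homomorphism $\Psi_G:\operatorname{Pic}(\mathrm{Bun}_G^\delta)\to\Pi_G^d$.

## 5. Simply connected derived group

We use the following result.

**Faltings' theorem** [Fa, Theorem 17]. *Let $G$ be split, simply connected and almost simple. Let $S$ be a connected Noetherian scheme, and suppose $C/S$ has a section $o$. Then the central charge $\operatorname{RPic}(\mathrm{Bun}_G)\to\mathbb Z$ is an isomorphism.*

The central charge is computed on a geometric fibre. It is the degree on the one-dimensional Schubert variety of the affine Grassmannian at $o$.

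**Lemma 9.** *Let $S$ and $C$ be as in Faltings' theorem, and let $G$ be semisimple and simply connected. Then $\mathcal L\mapsto b$ is an isomorphism $\operatorname{RPic}(\mathrm{Bun}_G)\to\mathsf F_G$.*

*Proof.* By (T3), $b$ is integral and symmetric, and $b(\alpha^\vee,\alpha^\vee)=2n_\alpha$. Substituting $s_\alpha\lambda=\lambda-\alpha(\lambda)\alpha^\vee$ shows that $b$ is invariant under each reflection. So $b\in\mathsf F_G$.

Suppose that $G$ is almost simple, with highest root $\gamma$. Then $b\mapsto b(\gamma^\vee,\gamma^\vee)/2$ is the usual isomorphism $\mathsf F_G\cong\mathbb Z$.

The Schubert curve is the orbit of the base point under the $\mathrm{SL}_2$ of the affine simple root. If $t$ is a coordinate at $o$, it is the image under $\rho_\gamma$ of the line of colength one sublattices of $t^{-1}\mathcal O\oplus\mathcal O$. This line is the fibre of $\mathbb P$ from §4 for $\alpha=\gamma$, $y=o$ and $E$ trivial. So the central charge is $\pm n_\gamma$, and Faltings' theorem gives the claim.

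Now let $G=G_1\times G_2$ with $G_1$ almost simple. The projection $\mathrm{Bun}_G\to\mathrm{Bun}_{G_2}$ is Stein, and its relative Picard sheaf is $\mathbb Z$ by Faltings' theorem. Lemma 5(a) gives
$$\operatorname{RPic}(\mathrm{Bun}_G)=\operatorname{RPic}(\mathrm{Bun}_{G_1})\oplus\operatorname{RPic}(\mathrm{Bun}_{G_2}).$$
Since $\mathsf F_G=\mathsf F_{G_1}\oplus\mathsf F_{G_2}$, induction finishes the proof. ∎

**Proposition 10.** *If $G'$ is simply connected, then $\Psi_G$ is an isomorphism for every $S$.*

*Proof.* Here $\Lambda'$ is the coroot lattice and $\pi_1(G)=\pi_1(A)$. Put $T'=T\cap G'$, and choose a splitting $\sigma:A\to T$. The morphism
$$X=\mathrm{Bun}_G^\delta\longrightarrow Y=\mathrm{Bun}_A^\delta$$
is smooth, and $\sigma$ gives it a section.

Let $U$ be a connected Noetherian scheme, and let $X_F$ be the fibre over a point $F\in Y(U)$. Choose a $T$-bundle $\tilde F$ lifting $F$. Given a line bundle on $X_F$, pull it back along
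$$\mathrm{Bun}_{T'}^{d-\deg\tilde F}\to X_F,\qquad E\mapsto E\otimes\tilde F,$$
and take its form. This defines a homomorphism $c$ from $\operatorname{Pic}(X_F)/\operatorname{Pic}(U)$ to the hermitian forms on $\Lambda'$. By translation invariance, $c$ does not depend on $\tilde F$.

**Claim.** *Suppose that $C_U$ has a section $o$, and that $F(-\delta o)$ lifts to a bundle under the radical $R$ of $G$. Then $X_F\to U$ is Stein, and $c$ is an isomorphism onto $\mathsf F_{G'}$.*

Tensoring with the central $R$-bundle reduces the claim to the case $F=\mathcal O(\delta o)$. Put $X_0=\mathrm{Bun}_{G'}\times_SU$ and $X_1=X_F$, and let $\mu$ be a minuscule lift of $\delta$.

Let $\mathcal H$ be the stack of modifications $E_0\dashrightarrow E_1$ of $G$-bundles at $o$, of type $\mu$, with $E_0\in X_0$. Then $E_1\in X_1$. Because $\mu$ is minuscule, $\mathcal H\to X_i$ is the flag bundle $(E_i|_o)/Q_i$, where $Q_0$ and $Q_1$ are the opposite parabolic subgroups defined by $\mu$. Both projections are Stein, and so is $X_0\to U$. Hence $X_1\to U$ is Stein.

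Let $\Xi$ be the lattice of characters of $T$ that are trivial on $\sigma(A)$ and on each coroot $\alpha^\vee$ with $\alpha(\mu)=0$. Since $G'$ is simply connected, the Picard scheme of each $G/Q_i$ is the constant group $\Xi$. The tautological $Q_i$-reductions therefore give two decompositions
$$\operatorname{Pic}(X_0)\oplus\Xi\ \cong\ \operatorname{Pic}(\mathcal H)\ \cong\ \operatorname{Pic}(X_1)\oplus\Xi .$$
By Lemma 9, $\operatorname{Pic}(X_1)/\operatorname{Pic}(U)$ is thus free of the same finite rank as $\mathsf F_{G'}$.

Now pull back along $\mathrm{Bun}_{T'}^{d-\mu}\to\mathcal H$, $E\mapsto(E,E(\mu o))$, and take forms. The elements of either copy of $\Xi$ pull back to bundles $E_\chi|_o$, up to line bundles from $U$. By (2), their forms vanish. So $\operatorname{Pic}(X_0)$ and $\operatorname{Pic}(X_1)$ yield the same group of forms, and by Lemma 9 this group is $\mathsf F_{G'}$. Thus $c$ is a surjection between free abelian groups of equal rank, and the claim follows.

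The hypotheses of the claim are stable under base change. They hold locally on $Y$, because $R\to A$ is an isogeny and multiplication by a nonzero integer on $J$ is faithfully flat. Hence $X\to Y$ is Stein, and $\operatorname{Pic}_{X/Y}$ is the constant sheaf $\mathsf F_{G'}$. Since $Y$ is connected and $X\to Y$ has a section, Lemma 5 gives an exact sequence
$$0\to\operatorname{Pic}Y\to\operatorname{Pic}X\xrightarrow{\,b|_{\Lambda'}\,}\mathsf F_{G'}\to0 .$$

The sequence
$$0\to\Pi_A^\delta\to\Pi_G^d\xrightarrow{\,b|_{\Lambda'}\,}\mathsf F_{G'}$$
is also exact. Indeed, if $b|_{\Lambda'}=0$, then every $n_\alpha$ is zero. By (T3) and (T1), both $b$ and $\theta$ then factor through $\Lambda/\Lambda'$.

Finally, $\operatorname{Pic}Y\cong\Pi_A^\delta$ by Proposition 7. Comparing the two sequences proves the proposition. ∎

## 6. Proof of Theorem 1

### 6.1. Split groups

Choose a surjection $L\to\pi_1(G)$ from a lattice. The lattice $\Lambda\times_{\pi_1(G)}L$, with coroots $(\alpha^\vee,0)$, defines a central extension
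$$1\to Z\to\tilde G\to G\to1.$$
Here $Z$ is a split torus and $\pi_1(\tilde G)=L$, so $\tilde G$ has simply connected derived group. Lift $d$ to a cocharacter $\tilde d$ of the maximal torus $\tilde T$, with class $\tilde\delta\in L$.

The morphism $p:\mathrm{Bun}_{\tilde G}^{\tilde\delta}\to\mathrm{Bun}_G^\delta$ is smooth. It is surjective, because $H^2(C_{\bar s},\mathbb G_m)=0$ on geometric fibres and the degree of a lift can be adjusted by a $Z$-bundle. Two lifts of the same degree differ by a $Z$-bundle of degree zero, so
$$\mathrm{Bun}_{\tilde G}^{\tilde\delta}\times_{\mathrm{Bun}_G^\delta}\mathrm{Bun}_{\tilde G}^{\tilde\delta}\cong\mathrm{Bun}_Z^0\times\mathrm{Bun}_{\tilde G}^{\tilde\delta}=\mathrm{Bun}_{Z\times\tilde G}^{(0,\tilde\delta)}. \tag{4}$$
Thus $p$ is Stein. The same holds for $p_T:\mathrm{Bun}_{\tilde T}^{\tilde d}\to\mathrm{Bun}_T^d$. Since $p^*$ and $\Psi_{\tilde G}$ are injective, so is $\Psi_G$.

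For surjectivity, take an element of $\Pi_G^d$. By Proposition 7, it corresponds to a line bundle $\mathcal N$ on $\mathrm{Bun}_T^d$. The datum of $p_T^*\mathcal N$ satisfies (T3). So by Proposition 10, $p_T^*\mathcal N$ is the restriction of a line bundle $\tilde{\mathcal L}$ on $\mathrm{Bun}_{\tilde G}^{\tilde\delta}$.

The two pullbacks of $\tilde{\mathcal L}$ to (4) have isomorphic restrictions to $\mathrm{Bun}_{Z\times\tilde T}^{(0,\tilde d)}$, since both restrictions come from $\mathcal N$. By Proposition 10 for $Z\times\tilde G$, the two pullbacks are isomorphic. Lemma 5(c) gives $\tilde{\mathcal L}\cong p^*\mathcal L$ for some $\mathcal L$. Since $p_T^*$ is injective, $\mathcal L$ restricts to $\mathcal N$.

So $\Psi_G$ is an isomorphism over every connected base. Sheafifying gives $\operatorname{Pic}_{\mathrm{Bun}_G^\delta/S}\cong\Theta_G^d$. Lemma 5, applied to $C\to\mathrm{Bun}_G^\delta$, $y\mapsto\mathcal O(dy)$, gives the exact sequence with obstruction $\operatorname{ob}(\theta_d)$. The statement about the centre follows from Proposition 7.

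### 6.2. Arbitrary reductive group schemes

Locally on $S$, choose a split maximal torus and a Borel subgroup $T\subset B$. Then §6.1 gives an isomorphism $\operatorname{Pic}_{\mathrm{Bun}_G^\delta/S}\cong\Theta_G^d$.

Any two choices of $(T,B)$ are locally conjugate. Conjugation respects the identifications with $\Lambda$, and it induces a functor on $\mathrm{Bun}_G$ isomorphic to the identity. So these local isomorphisms glue. The statement about the centre is local. It remains to compute the obstruction.

Given a point $y$ and a pair $T\subset B$, form the bundle $\mathcal O(dy)\times^TG$, with its trivialisation away from $y$. Because $d$ is dominant, $d(t)\,a\,d(t)^{-1}$ is regular at $t=0$ for every $a\in B$. So the constant automorphisms $a\in B$ of the trivialisation extend across $y$.

The maximal tori of $B$ are locally conjugate under $B$. Hence the trivialised bundle depends only on $(y,B)$, up to unique isomorphism. We obtain a global morphism
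$$u:C\times\mathrm{Fl}\to\mathrm{Bun}_G^\delta .$$
It is $G$-invariant, since conjugating $B$ changes only the trivialisation.

Work locally on $S$, where $\mathrm{Fl}=G/B$ and a given datum is represented by a line bundle $\mathcal L$. Then $u^*\mathcal L$ is a $G$-equivariant line bundle on $C\times G/B$. Its restriction to $C\times\{B\}$ is $M$, and $T$ acts on this restriction through $w$. Thus $u^*\mathcal L\cong M\boxtimes(G\times^Bw)$.

Globally, therefore, $u^*$ sends $(b,\theta)$ to $\operatorname{pr}_1^*\theta_d+\operatorname{pr}_2^*\ell_w$. By Lemma 5(b), the obstruction is $\operatorname{ob}(\theta_d)+t_G(w)$. Lemma 5(a) completes the proof. ∎

## 7. Proofs of Theorems 2, 3 and 4

We first note that, for every theta datum,
$$b(\Lambda',\Lambda)\subset\mathbb Z. \tag{5}$$
Indeed, let $\lambda\in\Lambda'$. Some multiple $a\lambda$ with $a>0$ is a sum of coroots, so $a\,b(\lambda,\mu)$ is an integer $e$ by (T3). Taking degrees of endomorphisms gives $a^{2g}\mid e^{2g}$, so $a\mid e$. Since $\operatorname{End}_S(J)$ is torsion-free, $b(\lambda,\mu)=e/a$.

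**Proof of Theorem 2.** Let $b$ be $\mathbb Z$-valued, and substitute
$$\theta_\lambda=b(\lambda,d-\lambda)\,x+\big(m(\lambda)-b(\lambda,\lambda)h\big). \tag{6}$$
The conditions on a theta datum translate as follows.

- Condition (T2) says that the bracket is an element of $P(S)$. Equivalently, $m(\lambda)$ is an element of $\widehat P$ of parity $b(\lambda,\lambda)$.
- By (1) and $2h=\omega$, condition (T1) says that $m$ is additive.
- Invariance of $b$ under $s_\alpha$ is equivalent to $2b(\alpha^\vee,\mu)=b(\alpha^\vee,\alpha^\vee)\alpha(\mu)$ for all $\mu$. So the first equation of (T3) says that $b\in\mathsf F_G$.
- The second equation of (T3) then says that $m(\alpha^\vee)=0$.

Formula (6) also gives $\operatorname{ob}\theta_d=\operatorname{ob}m(\delta)$ and $w=b(d,-)+\deg m$. Now apply Theorem 1. For semisimple $G$, every $b$ is $\mathbb Z$-valued by (5). ∎

**Proof of Theorem 3.** Let $(b,\theta,M)\in\Pi_G^d$, and write $\Lambda=\Lambda'\oplus\Lambda''$. Replace $b$ by zero on $\Lambda''\times\Lambda''$. By (5) and (T3), the new form lies in $\mathsf F_G$. So $b'=b|_{\Lambda'}$ lies in $\mathsf L$.

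By (5), formula (6) makes sense for $\lambda\in\Lambda'$. As above, it defines a homomorphism $m':\pi_1(G')\to\widehat P$ with $(b',m')\in\mathsf N$. This pair vanishes exactly when $b(\Lambda',\Lambda)=0$ and $\theta|_{\Lambda'}=0$. By (T1), this means that the triple comes from $\Pi_A^{\bar\delta}$. This proves exactness.

Conversely, let $(b',m')\in\mathsf N$. Extend $b'$ to a form $b\in\mathsf F_G$. We have $\pi_1(G)=\pi_1(G')\oplus\Lambda''$. Extend $m'$ to $m$ by setting $m(e)=b(e,e)h$ on a basis of $\Lambda''$. The parity condition holds, because $\lambda\mapsto b(\lambda,\lambda)\bmod2$ is additive.

If $\delta'$ is the component of $\delta$ in $\pi_1(G')$, then $\operatorname{ob}m(\delta)=\operatorname{ob}m'(\delta')$. This vanishes under each of the three hypotheses, so Theorem 2 gives surjectivity.

If $b'$ is even, take $m'=0$. Suppose that $b'$ is odd. The number $\nu$ is then a power of $2$, at least $2$, since odd multiples preserve parity. If $m'$ exists, then $\widehat P$ has an odd element killed by $\nu$.

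Conversely, suppose that $\widehat P$ has such an element. Decompose $\pi_1(G')$ into cyclic groups of prime power order. Each generator $\lambda$ with $b'(\lambda,\lambda)$ odd has order divisible by $\nu$. Send these generators to the given element and all other generators to $0$. This defines $m'$.

Finally, the odd elements of $\widehat P$ are the elements $h-\eta$ with $\eta\in P(S)$, and $\nu(h-\eta)=\frac\nu2\omega-\nu\eta$. ∎

**Proof of Theorem 4.** We use two known results over an algebraically closed field of any characteristic.

- The geometric generic Jacobian of genus $g$ has endomorphism ring $\mathbb Z$ [Ko].
- For $n\ge1$, the relative Picard group of the universal curve is free on $\omega,\sigma_1,\dots,\sigma_n$ if $g\ge2$, and free on $\sigma_1,\dots,\sigma_n$ if $g=1$. Here the $\sigma_i$ are the marked points. This is the weak Franchetta theorem; see [AC], [Sc], and [FV1] for this formulation.

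By rigidity, the first result gives $\operatorname{End}_S(J)=\mathbb Z$.

Let $K$ be an algebraic closure of the function field of $S_0$. For $n\ge1$ the curve has a section, so the second result computes $P(S_K)$. For $n=0$, the group $P(S_K)$ consists of the elements of $P(\mathcal M_{g,1,K})=\operatorname{Mor}_{S_K}(C,P)$ with linear part zero. Since $\operatorname{lin}(a\omega+c\sigma_1)=c$, the same description holds for $n=0$.

The map $P(S)\to P(S_K)$ is injective, because $S$ is flat over $S_0$ and $P$ is separated over $S$. The generators above are line bundles defined over $\mathbb Z$. Hence $P(S)=P(S_K)$ and $\operatorname{ob}=0$.

For $g\ge2$ we get $\widehat P=\mathbb Zh\oplus\mathbb Z^n$. For $g=1$ we have $\omega=0$ in $P(S)$, so $\widehat P=(\mathbb Z/2)h\oplus\mathbb Z^n$. Theorem 2 now gives the result. ∎

## 8. Two examples

### 8.1. A direct counterexample in genus one

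Write $\mathsf D(V)=\det R\Gamma(V)$ additively, and let $\langle\ ,\ \rangle$ be the Deligne pairing. For a line bundle $N$, put $\mathsf e(N)=\mathsf D(N)-\mathsf D(\mathcal O)$. We use the standard identities [De]
$$\mathsf D(V\otimes N)=\mathsf D(V)+(\operatorname{rk}V)\,\mathsf e(N)+\langle\det V,N\rangle,\qquad2\,\mathsf e(N)=\langle N,N\rangle-\langle N,\omega\rangle .$$

On the stack of rank two bundles of a fixed degree, put
$$\mathcal L_V=2\,\mathsf D(V)-\mathsf D(\det V).$$
The identities give $\mathcal L_{V\otimes N}=\mathcal L_V-\langle N,\omega\rangle$.

In genus one, $\omega$ is pulled back from $S$, so $\langle N,\omega\rangle$ is trivial when $\deg N=0$. By (4) and Lemma 5(c), $\mathcal L$ descends to $\mathrm{Bun}_{\mathrm{PGL}_2}^\delta$.

The form of $\mathsf D(E_\chi)$ is $\chi\otimes\chi$, both here and in [FV2]. So, if $\chi_1,\chi_2$ are the diagonal characters of $\mathrm{GL}_2$, the form of $\mathcal L$ is
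$$2(\chi_1^{\otimes2}+\chi_2^{\otimes2})-(\chi_1+\chi_2)^{\otimes2}=(\chi_1-\chi_2)^{\otimes2}.$$
It takes the value $1$ on a generator of the cocharacter lattice of $\mathrm{PGL}_2$. This odd level is excluded by [FV2, Theorem A].

### 8.2. Hyperelliptic curves

Let $S$ be the stack of complex hyperelliptic curves of genus $g\ge2$, and let $H\in P(S)$ be the hyperelliptic class.

We first check that $P(S)=\mathbb ZH$. A section $s$ of degree $e$ is fixed by the hyperelliptic involution, so $2s=eH$. On a fibre, $s$ is therefore a multiple of $H$ plus the sum of a set of Weierstrass points. This set is unique up to complement. The monodromy on the Weierstrass points is the full symmetric group, so the set is empty or everything. Thus $s\in\mathbb ZH$.

If $g$ is odd, $\operatorname{ob}H$ has order exactly $2$ [MR, Theorem 3.5].

Take $G=\mathrm{SO}_r$ with $r\ge5$. Then $\pi_1(G)=\mathbb Z/2$, and $\mathsf F_G$ is generated by the standard form, which is odd. This form is the level of the Pfaffian line bundles of [LS].

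The group $\widehat P$ has an element of order two exactly when $g$ is odd, namely $h-\frac{g-1}2H$. The obstruction of this element vanishes exactly when $g\equiv1\pmod4$. By Theorem 2, $\operatorname{RPic}(\mathrm{Bun}^\delta_{\mathrm{SO}_r})$ is infinite cyclic, and its generator has the following level.

| | $\delta=0$ | $\delta\ne0$ |
|---|---|---|
| $g$ even | 2 | 2 |
| $g\equiv1\pmod 4$ | 1 | 1 |
| $g\equiv3\pmod 4$ | 1 | 2 |

So the lattice of levels can depend on the degree $\delta$. This does not happen for the universal families of Theorem 4.
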